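# A short proof of the Stanley depth formula for squarefree Veronese ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of the theorem of Keller, Shen, Streib and Young on the Stanley depth of the squarefree Veronese ideal $I_{n,d}$. The proof writes a set as a cyclic binary word and repeatedly deletes the pattern $10\cdots0$. A separate short argument then extends the formula to all $n$ and $d$, as conjectured by these authors and by Cimpoeaş.

## 1. Introduction

Let $K$ be a field and $1\le d\le n$. Let $I_{n,d}\subseteq K[x_1,\dots,x_n]$ be the ideal generated by all squarefree monomials of degree $d$.

A *Stanley decomposition* of a monomial ideal $I$ is a finite decomposition $I=\bigoplus_i u_iK[Z_i]$ of vector spaces, where each $u_i$ is a monomial and each $Z_i$ is a set of variables. The *Stanley depth* $\operatorname{sdepth} I$ is the largest value of $\min_i|Z_i|$ over all such decompositions. Put
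$$\kappa=\left\lfloor \binom n{d+1}\Big/\binom nd\right\rfloor=\left\lfloor\frac{n-d}{d+1}\right\rfloor .$$

**Theorem 1** (Keller, Shen, Streib and Young [8]).

1. *If $n<5d+4$, then $\operatorname{sdepth} I_{n,d}=d+\kappa$.*
2. *If $n\ge 5d+4$, then $d+3\le\operatorname{sdepth} I_{n,d}\le d+\kappa$.*

### Previous work

Cimpoeaş [2] also proved the upper bound. Both [2] and [8] conjecture that it is always attained. The case $d=1$ is a theorem of Biró, Howard, Keller, Trotter and Young [1].

The proof of Theorem 1 in [8] builds intervals of sets from "block structures" on a circle. It shows in turn that:

- block structures exist and are unique;
- the resulting intervals are disjoint;
- they cover all $(d+1)$-sets;
- supersets of uncovered sets are uncovered, by an extremal exchange argument.

It also uses Hall's theorem and the main theorem of [1].

Ge, Lin and Shen [6] gave a second proof. It avoids Hall's theorem, but it uses [1], the lemmas just listed, and a further construction on a larger circle. They also proved the conjecture for
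$$n\le (d+1)\left\lfloor\tfrac{1+\sqrt{5+4d}}2\right\rfloor+2d .$$
Recently Dong and Mao [4] obtained the disjoint intervals from the cycle lemma. Their packing theorem does not treat the sets left uncovered.

### What is new

Section 2 is a complete proof of Theorem 1 that quotes no other result. The four steps above are replaced by one observation: deletions of the pattern $10\cdots0$ commute. Neither Hall's theorem nor [1] is needed.

This proof also describes the uncovered sets explicitly. Section 3, which is not needed for Theorem 1, uses that description to prove the whole conjecture. To my knowledge it was open beyond the cases above.

**Theorem 2.** *For all $1\le d\le n$, we have $\operatorname{sdepth} I_{n,d}=d+\kappa$.*

Several ingredients are borrowed, and all are proved here. The use of interval partitions is due to Herzog, Vladoiu and Zheng [7]. The upper bound and the splitting in Step 1 follow [2, 8]. Deleting a pattern from a circle is a classical way to prove the cycle lemma [3, 5], and the argument that the order of deletions is irrelevant is Newman's [9].

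## 2. Proof of Theorem 1

Since $n<5d+4$ exactly when $\kappa\le3$, we must show that
$$d+\min(\kappa,3)\le\operatorname{sdepth} I_{n,d}\le d+\kappa .$$

**Upper bound.** Take a Stanley decomposition with all $|Z_i|\ge s$. A squarefree monomial of degree $d$ has no proper divisor in $I_{n,d}$, so it is one of the $u_i$. Its summand contains at least $s-d$ squarefree monomials of degree $d+1$. Hence $(s-d)\binom nd\le\binom n{d+1}$, and so $s\le d+\kappa$.

**Lower bound.** For $A\subseteq B\subseteq[n]=\{1,\dots,n\}$, the *interval* $[A,B]=\{D:A\subseteq D\subseteq B\}$ has *bottom* $A$ and *top* $B$. Consider the following statement.

> **P(k).** If $d\ge0$ and $n\ge(k+1)d+k$, then the subsets of $[n]$ of size at least $d$ can be partitioned into intervals whose tops have size at least $d+k$.

The monomials with support in $[A,B]$ span $\big(\prod_{a\in A}x_a\big)K[x_b:b\in B]$, so such a partition gives a Stanley decomposition of $I_{n,d}$. The condition on $n$ says that $k\le\kappa$. Thus P(k) gives $\operatorname{sdepth} I_{n,d}\ge d+k$ whenever $k\le\kappa$, and it suffices to prove P(k) for $k\le3$.

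Singleton intervals prove P(0). Fix $k\ge1$.

**Step 1: reduce to $n=(k+1)d+k$.** Use induction on $n$. If $d=0$, take the single interval $[\varnothing,[n]]$. If $d\ge1$ and $n>(k+1)d+k$, use the partition for $(n-1,d)$ on the sets avoiding $n$. On the sets containing $n$, use the partition for $(n-1,d-1)$ with $n$ added to every set. So we may assume that $n=(k+1)d+k$.

**Step 2: delete patterns.** Place $[n]$ on a circle, and write each $D\subseteq[n]$ as a cyclic word, with $1$ at its elements and $0$ elsewhere. A *move* deletes $k+1$ consecutive positions that read $10^k$ clockwise (a one followed by $k$ zeros), and closes up the circle. Make moves until none is possible. Let $R\subseteq[n]$ be the set of surviving positions, and let $A=D\setminus R$.

*The outcome does not depend on the choice of moves.* Indeed, two different occurrences $X,Y$ of $10^k$ are disjoint, so after deleting either one we can still delete the other. By induction on the length, the outcome after deleting $X$ is unique, and so is the outcome after deleting $Y$. Both equal the outcome after deleting $X$ and $Y$.

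Sort all subsets of $[n]$ into classes according to the pair $(A,R)$. The moves made on $D$ read only the deleted letters, so they remain legal if we change the letters on $R$. Hence the class of $D$ is
$$\{A\cup C:\ C\subseteq R\text{ admits no move on the circle }R\}.$$
Each move deletes one element of $D$ and $k+1$ positions. So for some $e\ge0$,
$$|A|=d-e,\qquad |R|=(k+1)e+k .$$

**Step 3: read off the classes.** If $e=0$, then $R$ is too short for any move. The class is the interval $[A,A\cup R]$, with bottom of size $d$ and top of size $d+k$, as required.

Let $e\ge1$. Call $C\subseteq R$ *dense* if its cyclic word on $R$ has no $k$ consecutive zeros. Then $C$ admits no move exactly when it is empty or dense. We discard $C=\varnothing$, since $|A|<d$. A dense $C$ satisfies $k|C|\ge|R|>k(e+1)$, so
$$|C|\ge e+2. \tag{1}$$
In particular $|A\cup C|\ge d$. Since adding $A$ increases sizes by $d-e$, P(k) follows from this statement:

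> **(∗)** For $e\ge1$, the dense subsets of a circle $R$ of $(k+1)e+k$ points can be partitioned into intervals whose tops have size at least $e+k$.

**Step 4: check (∗) for $k\le3$.** For $k\le2$, singletons suffice by (1). This proves P(1) and P(2).

For $k=3$ we have $|R|=4e+3\ge2(e+2)+1$. So P(1) partitions the subsets of $R$ of size at least $e+2$ into intervals with tops of size at least $e+3$. Every $(e+2)$-set is the bottom of its interval. Keep the intervals whose bottom is a dense $(e+2)$-set. They contain only dense sets, because a superset of a dense set is dense. All remaining dense sets have size at least $e+3$, and we take them as singletons.

This proves P(3), and with it Theorem 1. ∎

## 3. Proof of Theorem 2

Steps 1–3 hold for every $k\ge1$, so it suffices to prove (∗) in general. Put
$$L=e+1\ge2,\qquad N=|R|=(k+1)L-1 .$$
Since $N-(e+k)=(L-1)k$, we need intervals whose tops omit at most $(L-1)k$ points. We will test density by $L$ searches, each of which reads at most $k$ zeros, and then show that one search can always be skipped.

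Rename the points $1,\dots,N$ so that, going clockwise, we read rows $1,2,\dots,L$ in turn. Here *row $i$* is the list $i,\ i+L,\ i+2L,\dots$ of numbers in $[N]$ congruent to $i$ modulo $L$. For example, if $k=2$ and $L=3$, the circle reads
$$1\ 4\ 7\mid 2\ 5\ 8\mid 3\ 6 .$$
Row indices are taken modulo $L$. Each row has $k$ or $k+1$ points.

A clockwise step adds $L$ within a row, and adds $L-N$ when it passes to the next row. So if $y$ in row $i+1$ lies $t$ steps after $x$ in row $i$, then $y=x+tL-N$. Therefore
$$y<x\iff t\le k. \tag{2}$$

For $D\subseteq[N]$, an *$i$-chain* is a decreasing sequence of elements of $D$ that lie in rows $i,i+1,i+2,\dots$, in this order. Let $h_i(D)\ge0$ be the largest number of terms in an $i$-chain.

**Lemma 3.**

**(a)** *$D$ is dense if and only if $h_i(D)\ge2$ for all $i$.*

**(b)** *We have $h_{i+1}(D)\ge h_i(D)-1$ for all $i$. If $D\neq\varnothing$, equality holds for some $i$.*

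**(c)** *There are sets $T_i(D)\subseteq[N]$ such that every $D'$ that agrees with $D$ on $T_i(D)$ has $T_i(D')=T_i(D)$ and $h_i(D')=h_i(D)$. Moreover, $|T_i(D)\setminus D|\le k$ whenever $h_i(D)\ge1$.*

*Proof.* (a) Either condition forces $D$ to meet every row, so assume that it does. Density means that from each element of $D$, the next one clockwise is at most $k$ steps away. Within a row this is automatic. For the largest element $x$ of $D$ in row $i$, the next element is the smallest element $y$ of $D$ in row $i+1$. By (2), the condition on this pair is $y<x$, which is equivalent to $h_i(D)\ge2$.

(b) Removing the first term of an $i$-chain leaves an $(i+1)$-chain. If $\max D$ lies in row $i$, it can be placed in front of any $(i+1)$-chain, which gives equality.

(c) Start a search at the largest point of row $i$. From $q$, go to $q-L+1$ if $q\in D$, and to $q-L$ otherwise. Stop on leaving $[N]$. Let $T_i(D)$ be the set of points visited.

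The search finds the largest element of $D$ in row $i$, then the largest smaller element in row $i+1$, and so on. This greedy chain dominates every $i$-chain term by term, so it has $h_i(D)$ terms. The search runs identically for any $D'$ that agrees with $D$ on $T_i(D)$.

Finally, suppose that the search visits an element of $D$ and also $k+1$ points outside $D$. List these $k+2$ points in decreasing order. Their $k+1$ successive differences are all at least $L$, except that one may be $L-1$. So the first and last differ by at least $(k+1)L-1=N$, which is impossible in $[N]$. ∎

The next lemma chooses the search to skip.

**Lemma 4.** *To each nonempty proper subset $E$ of $\mathbb Z/L$ one can assign $j(E)\in\mathbb Z/L$ so that:*

- *$j(E)-1\in E$;*
- *$j(E')=j(E)$ for every nonempty proper $E'$ that agrees with $E$ outside $j(E)$.*

*Proof.* Write $E$ as a binary word $\varepsilon_1\cdots\varepsilon_L$. If $01$ occurs in adjacent positions of $\varepsilon_1\cdots\varepsilon_{L-1}$, let $j$ be the position just after its first occurrence. Changing $\varepsilon_j$ does not affect this choice.

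The remaining sets are exactly the arcs $E=\{s,s+1,\dots,s+r-1\}$ with $s\in\{0,1\}$ and $1\le r<L$. Write $r=2t-1$ or $r=2t$, and put $j=s+2t-1$. Then $j-1\in E$. Changing $\varepsilon_j$ exchanges the lengths $2t-1$ and $2t$. So if the new set is proper, it has the same $s$, $t$ and $j$. ∎

**Proof of (∗).** Let $D$ be dense. By Lemma 3(b), two of the numbers $h_i(D)$ differ by exactly $1$, so one is odd and one is even. Let $m$ be the least odd value among the $h_i(D)$. Then $m\ge3$ by Lemma 3(a), and
$$E=\{i:h_i(D)=m\}$$
is a nonempty proper subset of $\mathbb Z/L$. Put $j=j(E)$ and
$$Q(D)=\Big\{D'\subseteq[N]:\ D'\text{ agrees with }D\text{ on }\bigcup_{i\ne j}T_i(D)\Big\}.$$
This is an interval containing $D$. By Lemma 3(c), its top omits at most $(L-1)k$ points.

Let $D'\in Q(D)$. For $i\ne j$ we have $h_i(D')=h_i(D)$ and $T_i(D')=T_i(D)$. Since $j-1\in E$, Lemma 3(b) gives
$$h_j(D')\ge h_{j-1}(D')-1=m-1\ge2 .$$
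Thus $D'$ is dense. As $m-1$ is even, the least odd value among the $h_i(D')$ is still $m$. So the set $E'$ attached to $D'$ agrees with $E$ outside $j$, and Lemma 4 gives $j(E')=j$. Hence $Q(D')=Q(D)$.

The intervals $Q(D)$ therefore consist of dense sets and cover all of them, and any two that meet are equal. This proves (∗) for all $k\ge1$, and with it Theorem 2. ∎

## References

1. C. Biró, D. M. Howard, M. T. Keller, W. T. Trotter and S. J. Young, *Interval partitions and Stanley depth*, J. Combin. Theory Ser. A 117 (2010), 475–482.
2. M. Cimpoeaş, *Stanley depth of squarefree Veronese ideals*, An. Şt. Univ. Ovidius Constanţa 21(3) (2013), 67–71; arXiv:0907.1232.
3. N. Dershowitz and S. Zaks, *The cycle lemma and some applications*, European J. Combin. 11 (1990), 35–40.
4. Y. Dong and J. Mao, *Engel's interval packing problem in the Boolean lattice*, arXiv:2607.04794 (2026).
5. A. Dvoretzky and Th. Motzkin, *A problem of arrangements*, Duke Math. J. 14 (1947), 305–313.
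6. M. Ge, J. Lin and Y.-H. Shen, *On a conjecture of Stanley depth of squarefree Veronese ideals*, Comm. Algebra 40 (2012), 2720–2731; arXiv:0911.5458.
7. J. Herzog, M. Vladoiu and X. Zheng, *How to compute the Stanley depth of a monomial ideal*, J. Algebra 322 (2009), 3151–3169.
8. M. T. Keller, Y.-H. Shen, N. Streib and S. J. Young, *On the Stanley depth of squarefree Veronese ideals*, J. Algebraic Combin. 33 (2011), 313–324; arXiv:0910.4645.
9. M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.
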